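\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{them}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{que}{Question}
\def\T{\textup{T}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\cW{\mathcal{W}}
\def\cH{\mathcal{H}}

\begin{document}
\title{The number of adjacency spectra of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s(n)$ be the number of distinct adjacency spectra of graphs on $n$ vertices. We prove that $s(n)=2^{(1-o(1))n(n-1)/2}$. This answers a question of Koval and Kwan with the optimal exponent, and confirms the counting form of Haemers' conjecture on the logarithmic scale. The main step is to construct one graph on $o(n)$ vertices which, attached to the graphs of order $n$, turns almost all of their generalized spectra into distinct ordinary spectra.
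\end{abstract}

\noindent\textbf{Keywords:} Graph spectra; Cospectral graphs; Haemers' conjecture; Generalized spectrum; Irreducible polynomial\\
\noindent\textbf{Mathematics Subject Classification:} 05C50

\section{Introduction}

How much of a graph can be read from the eigenvalues of its adjacency matrix? The question arose in chemistry, in the work of G\"unthard and Primas~\cite{GP}. A graph is \emph{determined by its spectrum} (DS) if it is isomorphic to every graph with the same spectrum. Collatz and Sinogowitz~\cite{CS} found graphs that are not DS, and Schwenk~\cite{S73} proved that DS trees form a vanishing fraction of all trees. For general graphs the opposite behaviour is expected. Following a suggestion of van Dam and Haemers~\cite{DH}, Haemers~\cite{Hae} conjectured that almost all graphs are DS.

Let $s(n)$ denote the number of distinct spectra of graphs on $n$ vertices. Its values are known for $n\le 12$; see~\cite{BS}. Koval and Kwan~\cite{KK} observed that Haemers' conjecture is equivalent to
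\begin{equation}\label{conj}
s(n)=(1-o(1))\,\frac{2^{n(n-1)/2}}{n!},
\end{equation}
and asked what lower bounds on $s(n)$ can be proved. They constructed $e^{cn}$ DS graphs for a constant $c>0$, which gives $s(n)\ge e^{cn}$. Abrams, Landau, Pommersheim and Srivastava~\cite{ALPS} posed the same counting problem for integer matrices of bounded height. They obtained $2^{\Omega(n^2)}$ characteristic polynomials, but their matrices are not symmetric.

More is known about the \emph{generalized spectrum} of a graph, which consists of its spectrum and that of its complement. A graph is \emph{DGS} if it is determined up to isomorphism by this pair. Wang and Xu~\cite{WX} and Wang~\cite{W} developed arithmetic criteria for this property, and Ji, Wang and Zhang~\cite{JWZ} found one for signed trees with an irreducible characteristic polynomial. Recently, Xiang proved the following theorem.

\begin{them}[{\cite[Theorem 1.1]{X}}]\label{xiang}
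The random graph $G(n,1/2)$ is DGS with probability tending to $1$ as $n\to\infty$.
\end{them}

There are at most $s(n)^2$ generalized spectra of order $n$, so Theorem~\ref{xiang} gives $s(n)\ge 2^{n^2/4-O(n\log n)}$. This is the best bound that we can extract from the literature, and it is roughly the square root of the value in~\eqref{conj}. Our main theorem removes the square root.

\begin{them}\label{main}
There is an absolute constant $C$ such that, for all sufficiently large $n$,
$$2^{\,n(n-1)/2-Cn^2/\sqrt{\log n}}\le s(n)\le 2^{\,n(n-1)/2}.$$
In particular, $s(n)=2^{(1-o(1))n(n-1)/2}$.
\end{them}

For a graph $G$ and a graph $R$ with a root $v$, let $G*R$ be obtained from the disjoint union of $G$ and $R$ by joining $v$ to every vertex of $G$. The same method shows that a single choice of $R$ makes the ordinary spectrum identify almost every $G$.

\begin{them}\label{probe}
There are rooted graphs $R_n$ with $o(n)$ vertices for which the following holds. With probability tending to $1$, the graph $G=G(n,1/2)$ is isomorphic to every graph $G'$ such that $G'*R_n$ and $G*R_n$ are cospectral.
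\end{them}

Our argument bears some resemblance to the proof of the structure theorem in~\cite{JWZ}. There, the poles of $e^{\T}(xI-A)^{-1}e$ turn generalized cospectrality into a relation at each eigenvalue, and irreducibility carries what is learned at one eigenvalue to all its conjugates. As a result, one similarity of matrices splits into two. We also need to split one equation into two, since we must recover two characteristic polynomials from one. We make no irreducibility assumption on $G$. Instead, we plant in $R$ many eigenvalues with small, pairwise distinct minimal polynomials. Conjugation provides a large supply of such numbers (Lemma~\ref{points}), and each planted pole reveals the value of an unknown polynomial at one of them.

Only $o(n)$ poles can be planted, while the unknown polynomials have degree about $n$. The gap is closed by an entropy argument. If the poles are well chosen, then the value at any further point is usually confined to a short list, and a second part of $R$ singles out the correct member of the list. This step adapts ideas from randomness extraction: universal hashing~\cite{CW}, the use of one seed for many blocks~\cite{NZ}, and condensing by polynomial evaluation~\cite{GUV}.

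Section 2 collects the background. Section 3 proves a separation theorem, which is the core of the paper and does not depend on Theorem~\ref{xiang}. Theorems~\ref{main} and~\ref{probe} are deduced in Section 4, and Section 5 lists some open questions.

\section{Preliminaries}

All graphs are finite and simple. We write $A(G)$ for the adjacency matrix of $G$ and $\phi(G)=\det(xI-A(G))$. For a graph $\Gamma$ and a set $U\subseteq V(\Gamma)$ with indicator vector $e_U$, put
$$\sigma_{\Gamma,U}(x)=e_U^{\T}(xI-A(\Gamma))^{-1}e_U=\sum_{\theta}\frac{\|E_\theta e_U\|^2}{x-\theta},$$
where $E_\theta$ is the orthogonal projection onto the eigenspace of $\theta$. The next lemma is standard; compare~\cite{S74}.

\begin{lemma}\label{attach}
\begin{enumerate}
\item A number $\theta$ is a pole of $\sigma_{\Gamma,U}$ if and only if some eigenvector of $A(\Gamma)$ for $\theta$ is not orthogonal to $e_U$. In that case $\theta$ is also a pole of $\sigma_{\Gamma,U}+\sigma_{\Gamma',U'}$ for every pair $(\Gamma',U')$.
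\item Let $v$ be a vertex of a graph $F$, and let $F'$ be obtained from the disjoint union of $F$ and $\Gamma$ by joining $v$ to all vertices of $U$. Then
$$\phi(F')=\phi(\Gamma)\bigl(\phi(F)-\sigma_{\Gamma,U}\,\phi(F-v)\bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the expansion above, in which all residues are nonnegative. For part 2, the Schur complement of $xI-A(\Gamma)$ in $xI-A(F')$ is the matrix $xI-A(F)$ with $\sigma_{\Gamma,U}$ subtracted from its $(v,v)$ entry.
\end{proof}

Let $G$ have $n$ vertices. Put $g=\phi(G)$, $f=\phi(G*K_1)$ and $\sigma=\sigma_{G,V(G)}$. Lemma~\ref{attach} and the formula for the determinant of a rank-one perturbation give
$$f=(x-\sigma)g,\qquad \phi(\bar G;x)=(-1)^n g(-x-1)\bigl(1+\sigma(-x-1)\bigr).$$
Hence the generalized spectrum of $G$ and the pair $(f,g)$ determine each other. We identify them, and write a generalized spectrum as $X=(f_X,g_X)$. If $R$ has root $v$ with neighbourhood $N(v)$, then Lemma~\ref{attach} shows that $\phi(G*R)$ depends on $G$ only through $X$. It equals
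\begin{equation}\label{Phi}
\Phi_R(X):=\phi(R-v)\bigl(f_X-\sigma_{R-v,N(v)}\,g_X\bigr).
\end{equation}

We call an integer $w$ a \emph{Paley order} if $w-1$ is a prime congruent to $3$ modulo $4$. For such $w$ there is a Hadamard matrix of order $w$~\cite{P}. After changing the signs of some rows, its columns are $w$ pairwise orthogonal $\pm1$ vectors, one of which is the all-one vector. Let $\cW(t)$ be the set of Paley orders in $[t,2t]$. By the prime number theorem for arithmetic progressions, $|\cW(t)|=t^{1-o(1)}$ as $t\to\infty$. We also use the bound $d(N)=N^{o(1)}$ for the number of positive divisors of $N$~\cite[Theorem 315]{HW}.

For random variables with finitely many values, $\mathbf H(\cdot)$ and $\mathbf H(\cdot\mid\cdot)$ denote entropy and conditional entropy. We need only the chain rule, the fact that conditioning does not increase entropy, and the bound of entropy by the logarithm of the number of values; see~\cite{CT}.

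\medskip
\noindent\textbf{Notations}: Logarithms are to base $2$. The all-one vector and the all-one matrix of any size are $e$ and $J$. A rational function is \emph{finite} at $y$ if $y$ is not one of its poles.

\section{A separation theorem for generalized spectra}

The following theorem says that a small attachment lets the ordinary spectrum separate most members of any given set of generalized spectra.

\begin{them}\label{sep}
For every $0<\varepsilon<1$ there is $n_0(\varepsilon)$ with the following property. Let $n\ge n_0(\varepsilon)$, and let $\cS$ be a nonempty set of generalized spectra of graphs on $n$ vertices. Then there is a rooted graph $R$ with at most $750\,n/\sqrt{\varepsilon\log n}$ vertices such that all but at most $\varepsilon|\cS|$ elements $X\in\cS$ satisfy
$$\Phi_R(X)\ne\Phi_R(X')\quad\text{for every }X'\in\cS\setminus\{X\}.$$
\end{them}

The proof rests on five lemmas. Throughout this section $\varepsilon$ is fixed, $n$ is sufficiently large in terms of $\varepsilon$, and
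$$m=\left\lceil\frac{20\,n}{\sqrt{\varepsilon\log n}}\right\rceil,\qquad W=n^{3/10}.$$
Note that $m=o(n)$ and $W^3=o(m)$.

We first choose the points at which polynomials will be compared. For $\mathbf w=(w_1,w_2,w_3,w_4)\in\cW(W)^4$, consider the path on four vertices whose $i$-th edge has weight $\frac12\sqrt{w_iw_{i+1}}$. Let $y(\mathbf w)$ be the largest eigenvalue of its weighted adjacency matrix. By interlacing, $y(\mathbf w)\ge\frac12\sqrt{w_1w_2}\ge W/2$.

\begin{lemma}\label{points}
There is a set $\cY$ of $4n$ numbers of the form $y(\mathbf w)$ such that every nonzero polynomial in $\mathbb Q[x]$ of degree at most $2n$ vanishes at no more than $n$ points of $\cY$.
\end{lemma}

\begin{proof}
Put $a_i=w_iw_{i+1}/4$, which is an integer. The weighted path has characteristic polynomial $\psi_{\mathbf w}(x^2)$, where
$$\psi_{\mathbf w}(z)=z^2-(a_1+a_2+a_3)z+a_1a_3.$$
The discriminant of $\psi_{\mathbf w}$ is $u^2+4a_2a_3$, with $u=a_1+a_2-a_3$. Fix $w_2,w_3,w_4$. If the discriminant equals $t^2$ for a positive integer $t$, then $(t-u)(t+u)=4a_2a_3$. The positive divisor $t-u$ of $4a_2a_3$ determines $u$, and hence $w_1$. So $\psi_{\mathbf w}$ is reducible over $\mathbb Q$ for only $n^{o(1)}$ values of $w_1$. It follows that $\psi_{\mathbf w}$ is irreducible for $W^{4-o(1)}=n^{6/5-o(1)}$ quadruples $\mathbf w$. From now on we consider only these.

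Suppose that $y(\mathbf w)=y(\mathbf w')=y$. The relation $\psi_{\mathbf w'}(y^2)=0$ has rational coefficients, so it also holds at the conjugate of $y^2$, which is the other root of $\psi_{\mathbf w}$. Thus $\psi_{\mathbf w'}=\psi_{\mathbf w}$. Comparing constant terms gives $w_1'w_2'w_3'w_4'=w_1w_2w_3w_4$. By the divisor bound, this leaves $n^{o(1)}$ choices of $\mathbf w'$ for each $\mathbf w$. We therefore obtain $n^{6/5-o(1)}$ distinct numbers $y(\mathbf w)$. Let $\cY$ consist of $4n$ of them.

Each $y\in\cY$ is irrational, since $y^2$ is. Its conjugates are eigenvalues of the same weighted path, so $y$ is the largest root of its minimal polynomial. Hence the points of $\cY$ have pairwise distinct minimal polynomials, each of degree at least $2$. A rational polynomial that vanishes at $y$ is divisible by the minimal polynomial of $y$, and the lemma follows.
\end{proof}

We fix $\cY$ for the rest of the section. The next lemma simulates large edge weights in a simple graph, and it will cost only a bounded number of vertices for each weighted vertex. Rank-one blocks made from a Hadamard matrix are a familiar tool in design theory; see Kharaghani~\cite{Kh} and, for a related construction of graphs, Fon-Der-Flaass~\cite{F}.

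Let $C_1,\ldots,C_N$ be disjoint sets, called \emph{cells}, whose sizes $c_1,\ldots,c_N$ are Paley orders. A \emph{placement} of a graph $P$ is a map $\kappa:V(P)\to\{1,\ldots,N\}$ such that
\begin{itemize}
\item $|\kappa^{-1}(a)|\le c_a-2$ for every $a$;
\item the ends of each edge go to different cells, and no two edges go to the same pair of cells.
\end{itemize}
Two cells are \emph{linked} if some edge goes to this pair. Let $\eta_a=e_{C_a}/\sqrt{c_a}$.

\begin{lemma}\label{blow}
For every placement $\kappa$ of $P$ there are a graph $\Gamma$ on $C_1\cup\cdots\cup C_N$ and vectors $\xi_u$, $u\in V(P)$, with the following properties.
\begin{enumerate}
\item The vector $\xi_u$ has entries $\pm c_{\kappa(u)}^{-1/2}$ on $C_{\kappa(u)}$ and is zero elsewhere. The vectors $\xi_u$ and $\eta_a$ together form an orthonormal system.
\item For all $u\in V(P)$ and $1\le a\le N$,
$$A(\Gamma)\xi_u=\sum_{u':\,uu'\in E(P)}\tfrac12\sqrt{c_{\kappa(u)}c_{\kappa(u')}}\;\xi_{u'},\qquad A(\Gamma)\eta_a=\sum_{b\ne a}\tfrac12\sqrt{c_ac_b}\;\eta_b.$$
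\end{enumerate}
\end{lemma}

\begin{proof}
On each cell $C_a$ choose pairwise orthogonal $\pm1$ vectors consisting of $e$, a spare vector $k_a$, and a vector $b_u$ for each $u\in\kappa^{-1}(a)$. Let $\xi_u$ be $b_u/\sqrt{c_{\kappa(u)}}$, extended by zero. This gives part 1.

Put no edges inside the cells. For $a\ne a'$, define the $(C_a,C_{a'})$ block of $A(\Gamma)$ to be $\frac12(J+b_ub_{u'}^{\T})$ if $uu'$ is an edge of $P$ with $\kappa(u)=a$ and $\kappa(u')=a'$. If the two cells are not linked, define it to be $\frac12(J+k_ak_{a'}^{\T})$. The resulting matrix is symmetric, with entries in $\{0,1\}$. The $(C_a,C_{a'})$ block sends $e$ to $\frac12c_{a'}e$. In the linked case it sends $b_{u'}$ to $\frac12c_{a'}b_u$. It annihilates every other vector $b_{u''}$ with $\kappa(u'')=a'$. Part 2 follows by normalizing.
\end{proof}

Our first use of Lemma~\ref{blow} is to plant prescribed poles.

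\begin{lemma}\label{plant}
For any $y_1,\ldots,y_m\in\cY$ there is a pair $(\Gamma,U)$ with $|V(\Gamma)|\le9m$ such that every $y_i$ is a pole of $\sigma_{\Gamma,U}$.
\end{lemma}

\begin{proof}
Write $y_i=y(\mathbf w^{(i)})$, and let $P$ be the disjoint union of $m$ paths on four vertices. We look for a placement that puts the $j$-th vertex of the $i$-th path in a cell of size $w^{(i)}_j$.

Let $M=\lfloor W\rfloor-2$. For $1\le j\le4$ and $w\in\cW(W)$, let $m_{j,w}$ be the number of indices $i$ with $w^{(i)}_j=w$. Take $\lfloor m_{j,w}/M\rfloor+M+1$ cells of size $w$, and say that they have \emph{type} $(j,w)$. The total size of all cells is at most
$$2W\Bigl(\frac{4m}{M}+4(W+1)(M+1)\Bigr)=(8+o(1))m\le 9m.$$

Place the vertices one path at a time, in their order along the path. Use cells of type $(j,w^{(i)}_j)$ for the $j$-th vertex of the $i$-th path, and put at most $M$ vertices in any cell. When a cell of type $(j,w)$ is needed, at most $\lfloor m_{j,w}/M\rfloor$ such cells are full. If $j>1$, the cell of the preceding vertex holds at most $M$ vertices, so it is linked to at most $M$ cells of type $(j,w)$. A suitable cell therefore remains, and the placement can be completed.

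Let $\Gamma$ be given by Lemma~\ref{blow}. Let $U$ contain exactly one vertex from each cell of a type $(1,w)$, and no other vertex. Suppose the $i$-th path is $u_1u_2u_3u_4$, and let $(t_1,t_2,t_3,t_4)$ be a positive eigenvector of the corresponding weighted path for $y_i$. Then $\sum_jt_j\xi_{u_j}$ is an eigenvector of $A(\Gamma)$ for $y_i$. Its inner product with $e_U$ is $\pm t_1(w_1^{(i)})^{-1/2}\ne0$. Now apply Lemma~\ref{attach}.
\end{proof}

The second use of Lemma~\ref{blow} gives a large family of attachments that behave differently at every point of $\cY$.

\begin{lemma}\label{hash}
There are a family $\cH$ of at least $n^{m/11}$ pairs $H=(\Gamma,U)$, each with $|V(\Gamma)|\le17m$, and rational functions $\tau$ and $\rho_H$, $H\in\cH$, such that
\begin{enumerate}
\item $\sigma_{\Gamma,U}=\tau+\rho_H$ for every $H=(\Gamma,U)\in\cH$;
\item for each $y\in\cY$, the values $\rho_H(y)$, $H\in\cH$, are finite and pairwise distinct.
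\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=n^{1/10}$, $D=|\cW(Z)|$ and $M=\lfloor Z\rfloor-2$. Take $\lceil 8m/(MD)\rceil$ cells of each size in $\cW(Z)$. The number $N$ of cells is at least $8m/M$, and their total size is at most $2Z(8m/M+D)\le17m$.

We place the path $P=u_0u_1\cdots u_m$ vertex by vertex, with $\kappa(u_0)=1$ and at most $M$ vertices in any cell. When $u_i$ is to be placed, we must avoid the full cells, of which there are at most $m/M\le N/8$. We must also avoid the cell of $u_{i-1}$ and the at most $2M$ cells already linked to it. Since $M=o(N)$, at least $N/2$ cells are available. All sizes occur equally often, so the available cells have at least $D/2$ different sizes. Consequently at least $(D/2)^m\ge n^{m/11}$ sequences $(c_{\kappa(u_1)},\ldots,c_{\kappa(u_m)})$ arise from placements. Choose one placement for each such sequence.

For a chosen placement, let $\Gamma$ be given by Lemma~\ref{blow}, and let $U$ be the set on which $\xi_{u_0}$ is positive. These pairs $(\Gamma,U)$ form $\cH$. We have
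$$e_U=\tfrac12\sqrt{c_1}\,(\eta_1+\xi_{u_0}).$$
The span of the $\eta_a$ and the span of the $\xi_u$ are orthogonal invariant subspaces of $A(\Gamma)$. Hence $\sigma_{\Gamma,U}=\tau+\rho_H$, where
$$\tau=\frac{c_1}{4}\,\eta_1^{\T}(xI-A(\Gamma))^{-1}\eta_1,\qquad \rho_H=\frac{c_1}{4}\,\xi_{u_0}^{\T}(xI-A(\Gamma))^{-1}\xi_{u_0}.$$
By Lemma~\ref{blow}, $\tau$ does not depend on the placement. On the span of the $\xi_u$, the matrix $A(\Gamma)$ acts as a weighted path whose squared weights are the integers $a_i=c_{\kappa(u_{i-1})}c_{\kappa(u_i)}/4$, with $1\le a_i\le Z^2$. Taking successive Schur complements gives $\rho_H=c_1/(4r_0)$, where
$$r_m=x,\qquad r_{i-1}=x-\frac{a_i}{r_i}\quad(1\le i\le m).$$

Now evaluate at $x=y\in\cY$. Since $y\ge W/2>Z^2+1$, downward induction shows that $y-1\le r_i\le y$ for all $i$. In particular, $\rho_H(y)$ is finite. Moreover,
$$a_i\le y(y-r_{i-1})=\frac{a_iy}{r_i}\le a_i+\frac{a_i}{y-1}<a_i+1.$$
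Thus $r_{i-1}$ determines first $a_i=\lfloor y(y-r_{i-1})\rfloor$ and then $r_i=a_i/(y-r_{i-1})$. So $\rho_H(y)$ determines $a_1,\ldots,a_m$. Since $c_{\kappa(u_0)}=c_1$ is fixed, it determines the sequence of cell sizes, and hence $H$.
\end{proof}

The last lemma tells us which poles to plant. Its proof is a greedy conditioning argument, of the kind used in correlation rounding~\cite{BRS}.

\begin{lemma}\label{lists}
Let $\cS$ be a nonempty set with $|\cS|\le2^{n^2/2}$, let a real polynomial $F_X$ be given for each $X\in\cS$, and let $K>0$. Then there are $y_1,\ldots,y_m\in\cY$ and sets $L(X,y)\subset\mathbb R$, for $X\in\cS$ and $y\in\cY$, such that
\begin{enumerate}
\item $|L(X,y)|\le2^K$;
\item $L(X,y)$ depends on $X$ only through $(F_X(y_1),\ldots,F_X(y_m))$;
\item for each $y\in\cY$, the proportion of $X\in\cS$ with $F_X(y)\notin L(X,y)$ is at most $n^2/(2mK)$.
\end{enumerate}
\end{lemma}

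\begin{proof}
Let $X$ be uniformly distributed on $\cS$. Given $y_1,\ldots,y_{i-1}$, put $T_{i-1}=(F_X(y_1),\ldots,F_X(y_{i-1}))$, and choose $y_i\in\cY$ to maximize $\mathbf H(F_X(y_i)\mid T_{i-1})$. For every $y\in\cY$ and $1\le i\le m$,
$$\mathbf H(F_X(y)\mid T_m)\le \mathbf H(F_X(y)\mid T_{i-1})\le \mathbf H(F_X(y_i)\mid T_{i-1}).$$
Summing over $i$ and using the chain rule, we get
$$m\,\mathbf H(F_X(y)\mid T_m)\le \mathbf H(T_m)\le n^2/2.$$

Let $L(X,y)$ be the set of values of $F_X(y)$ whose conditional probability, given the value of $T_m$ at $X$, is at least $2^{-K}$. Parts 1 and 2 are immediate. Let $\pi$ be the conditional probability of the value that $F_X(y)$ actually takes. Then $\log(1/\pi)$ is a nonnegative random variable with mean $\mathbf H(F_X(y)\mid T_m)\le n^2/(2m)$, and it exceeds $K$ exactly when $F_X(y)\notin L(X,y)$. Markov's inequality gives part 3.
\end{proof}

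We can now assemble the graph $R$.

\begin{proof}[Proof of Theorem~\ref{sep}]
Clearly $|\cS|\le2^{n^2/2}$. Put $K=12n^2/(\varepsilon m)$.

Apply Lemma~\ref{lists} to the polynomials $g_X$, obtaining points $y_1,\ldots,y_m$ and sets $L_1(X,y)$. Let $(\Gamma_1,U_1)$ be given by Lemma~\ref{plant} for these points. Write $\sigma_1=\sigma_{\Gamma_1,U_1}$ and $p=\phi(\Gamma_1)$, and put
$$h_X=p\,(f_X-\sigma_1g_X).$$
By Lemma~\ref{attach}, $h_X$ is the characteristic polynomial of the graph obtained from $G*K_1$ by adding $\Gamma_1$ and joining the root to $U_1$, where $G$ has generalized spectrum $X$. So $h_X\in\mathbb Z[x]$ and $\deg h_X\le n+1+9m\le2n$.

Apply Lemma~\ref{lists} again, now to the polynomials $h_X$, obtaining points $z_1,\ldots,z_m$ and sets $L_2(X,y)$. Let $(\Gamma_2,U_2)$ be given by Lemma~\ref{plant} for $z_1,\ldots,z_m$, and write $\sigma_2=\sigma_{\Gamma_2,U_2}$.

For $H=(\Gamma_3,U_3)\in\cH$, write $\sigma_3=\sigma_{\Gamma_3,U_3}=\tau+\rho_H$. Form $R_H$ from the disjoint union of $\Gamma_1$, $\Gamma_2$, $\Gamma_3$ and an edge $vv'$ by joining $v$ to $U_1$ and joining $v'$ to $U_2\cup U_3$. The root is $v$. This graph has at most $35m+2\le750\,n/\sqrt{\varepsilon\log n}$ vertices.

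To compute $\Phi_{R_H}(X)$, start from the graph with characteristic polynomial $h_X$ described above. Deleting its root leaves characteristic polynomial $p\,g_X$, so adding the pendant vertex $v'$ gives $xh_X-p\,g_X$. Attaching $\Gamma_2$ and $\Gamma_3$ at $v'$ and using Lemma~\ref{attach}, we obtain
\begin{equation}\label{total}
\Phi_{R_H}(X)=\phi(\Gamma_2)\,\phi(\Gamma_3)\bigl((x-\sigma_2-\sigma_3)\,h_X-p\,g_X\bigr).
\end{equation}
For $X,X'\in\cS$ write $\delta f=f_X-f_{X'}$, and define $\delta g$ and $\delta h$ in the same way. If $\Phi_{R_H}(X)=\Phi_{R_H}(X')$, then~\eqref{total} gives
\begin{equation}\label{coll}
(x-\sigma_2-\sigma_3)\,\delta h=p\,\delta g.
\end{equation}

\begin{claim}\label{c1}
If $\Phi_{R_H}(X)=\Phi_{R_H}(X')$, then $L_1(X,y)=L_1(X',y)$ and $L_2(X,y)=L_2(X',y)$ for all $y\in\cY$.
\end{claim}

\begin{proof}
Let $R'$ be the subgraph of $R_H$ induced by $v'$, $\Gamma_2$ and $\Gamma_3$. Then $R_H-v$ is the disjoint union of $\Gamma_1$ and $R'$, so~\eqref{Phi} gives
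$$\delta f=(\sigma_1+\sigma_{R',\{v'\}})\,\delta g.$$
By Lemma~\ref{attach}, the first factor on the right has a pole at each $y_i$. Since $\delta f$ is a polynomial, $\delta g(y_i)=0$. Similarly, $x-\sigma_2-\sigma_3$ has a pole at each $z_i$, and~\eqref{coll} forces $\delta h(z_i)=0$. The claim follows from part 2 of Lemma~\ref{lists}.
\end{proof}

Say that $X$ is \emph{listed at} $y$ if $g_X(y)\in L_1(X,y)$ and $h_X(y)\in L_2(X,y)$. For each $y\in\cY$, the proportion of $X$ not listed at $y$ is at most $n^2/(mK)=\varepsilon/12$. Call $X$ \emph{typical} if it is listed at two thirds or more of the points of $\cY$. By Markov's inequality, at most $\varepsilon|\cS|/4$ elements are not typical. These notions do not depend on $H$.

Say that $H\in\cH$ \emph{misleads} $X$ if there are $y\in\cY$, $\alpha\in L_1(X,y)$ and $\beta\in L_2(X,y)$ such that $\beta\ne h_X(y)$, the function $\sigma_2+\tau$ is finite at $y$, and
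\begin{equation}\label{mis}
\rho_H(y)=y-(\sigma_2+\tau)(y)-p(y)\,\frac{g_X(y)-\alpha}{h_X(y)-\beta}.
\end{equation}
The right-hand side does not depend on $H$. By Lemma~\ref{hash}, each triple $(y,\alpha,\beta)$ therefore accounts for at most one $H$, and a given $X$ is misled by at most $4n\cdot2^{2K}$ members of $\cH$. Our choice of $m$ gives
$$2K=\frac{24n^2}{\varepsilon m}\le\frac{24}{400}\,m\log n=0.06\,m\log n.$$
Hence the proportion of $H\in\cH$ that mislead $X$ is at most
$$4n\cdot n^{0.06m-m/11}\le4n\cdot n^{-0.03m}\le\varepsilon/4.$$
By averaging, some $H\in\cH$ misleads at most $\varepsilon|\cS|/4$ elements of $\cS$. Fix such an $H$ and put $R=R_H$. Let $\mathcal E$ consist of the elements of $\cS$ that are not typical or are misled by $H$. Then $|\mathcal E|\le\varepsilon|\cS|/2$.

\begin{claim}\label{c2}
The map $\Phi_R$ is injective on $\cS\setminus\mathcal E$.
\end{claim}

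\begin{proof}
Let $X,X'\in\cS\setminus\mathcal E$ with $\Phi_R(X)=\Phi_R(X')$. Since $X'$ is typical, it is listed at more than $n$ points of $\cY$. Let $y$ be one of them, and put $\alpha=g_{X'}(y)$ and $\beta=h_{X'}(y)$. By Claim~\ref{c1}, $\alpha\in L_1(X,y)$ and $\beta\in L_2(X,y)$.

Suppose that $\delta h(y)\ne0$. By~\eqref{coll},
$$x-(\sigma_2+\tau)-\rho_H=\frac{p\,\delta g}{\delta h}.$$
The right-hand side and $\rho_H$ are finite at $y$, so $\sigma_2+\tau$ is finite at $y$ as well. Evaluating at $y$ gives~\eqref{mis}. Thus $H$ misleads $X$, a contradiction.

So $\delta h$ vanishes at more than $n$ points of $\cY$, and $\delta h=0$ by Lemma~\ref{points}. Now~\eqref{coll} gives $\delta g=0$, and the definition of $h_X$ gives $\delta f=0$. Hence $X=X'$.
\end{proof}

By Claim~\ref{c2}, each fibre of $\Phi_R$ on $\cS$ has at most one element outside $\mathcal E$. If a fibre has two or more elements, then at least half of them lie in $\mathcal E$. Such fibres therefore contain at most $2|\mathcal E|\le\varepsilon|\cS|$ elements in total, as required.
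\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{probe}}

Let $\cS_n$ be the set of all generalized spectra of graphs on $n$ vertices. Theorem~\ref{sep} first gives a comparison between the two counting problems.

\begin{coro}\label{compare}
If $n$ is sufficiently large and $N\ge n+1100\,n/\sqrt{\log n}$, then $s(N)\ge|\cS_n|/2$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{sep} with $\cS=\cS_n$ and $\varepsilon=1/2$. Since $750\sqrt2<1100$, the graphs $G*R$ have at most $N$ vertices. They have at least $|\cS_n|/2$ distinct characteristic polynomials. Adding the same number of isolated vertices to each multiplies all these polynomials by the same power of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is the number of labelled graphs. For the lower bound, let $N$ be large and put $n=N-\lceil1100\,N/\sqrt{\log N}\rceil$. The function $t/\sqrt{\log t}$ is increasing for $t\ge2$, so Corollary~\ref{compare} applies.

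By Theorem~\ref{xiang}, at least half of the labelled graphs on $n$ vertices are DGS. At most $n!$ of these share any one generalized spectrum. Hence
$$s(N)\ge\frac12|\cS_n|\ge\frac{2^{n(n-1)/2}}{4\,n!}.$$
Taking logarithms, we obtain
$$\log s(N)\ge\frac{N(N-1)}2-N(N-n)-N\log N-2=\frac{N(N-1)}2-O\Bigl(\frac{N^2}{\sqrt{\log N}}\Bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{probe}]
Let $\varepsilon_n\to0$ so slowly that $n\ge n_0(\varepsilon_n)$ for all large $n$ and $\varepsilon_n\log n\to\infty$. Let $R_n$ be given by Theorem~\ref{sep} for $\cS_n$ and $\varepsilon_n$. It has $o(n)$ vertices. Call $X\in\cS_n$ \emph{exceptional} if $\Phi_{R_n}(X)=\Phi_{R_n}(X')$ for some other $X'\in\cS_n$.

There are $(1+o(1))2^{n(n-1)/2}/n!$ isomorphism classes of graphs on $n$ vertices~\cite[Chapter 9]{HP}, and this bounds $|\cS_n|$ from above. So the number of labelled DGS graphs with an exceptional generalized spectrum is at most $\varepsilon_n|\cS_n|\,n!=o(2^{n(n-1)/2})$. By Theorem~\ref{xiang}, with probability tending to $1$ the graph $G$ is DGS and its generalized spectrum is not exceptional. For such $G$, suppose that $G'*R_n$ and $G*R_n$ are cospectral. Then $G'$ has $n$ vertices and the same generalized spectrum as $G$, so it is isomorphic to $G$.
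\end{proof}

\begin{rem}
\textup{The points of $\cY$ cannot be replaced by positive integers or their square roots, and this is why conjugation is needed in Lemma~\ref{points}. Among $4n$ positive numbers with integral squares, at least $3n$ have square at least $n$. The squared eigenvalues of a graph on at most $9m$ vertices sum to at most $81m^2<mn$, so no $m$ of those numbers could be planted together. Lemma~\ref{points} instead fits $n^{6/5-o(1)}$ values of $y^2$ into an interval of length $O(n^{3/5})$, and tells them apart through their conjugates.}
\end{rem}

\begin{rem}
\textup{Theorem~\ref{probe} compares $G*R_n$ only with graphs of the form $G'*R_n$. It does not assert that $G*R_n$ is DS. Likewise, Theorem~\ref{main} establishes~\eqref{conj} only up to a factor $2^{o(n^2)}$, so Haemers' conjecture itself is not settled here.}
\end{rem}

\section{Conclusions and Future Work}

We have determined the number of adjacency spectra of graphs on $n$ vertices up to a factor $2^{o(n^2)}$: its logarithm is asymptotic to that of the number of graphs. The reason is that any set of generalized spectra can be converted, with few collisions, into ordinary spectra at the cost of $o(n)$ extra vertices. Three questions suggest themselves.

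\begin{que}
Is the number of DS graphs on $n$ vertices also $2^{(1-o(1))n(n-1)/2}$?
\end{que}

\begin{que}
Does almost every graph on $n$ vertices have at most $2^{o(n^2)}$ cospectral mates?
\end{que}

\begin{que}
Can the graph $R_n$ in Theorem~\ref{probe} be chosen with $O(n^{1-c})$ vertices for some $c>0$?
\end{que}

For Question 1, one would have to show that the spectrum forces the presence of the attached graph. For Question 2, the obstacle is that a typical graph has no cut vertex, so the two-term formula~\eqref{Phi} is of no use. Question 3 seems to need a new idea as well. Our lists may have $2^{\Theta(n^2/m)}$ members, while the family $\cH$ has $2^{\Theta(m\log n)}$ members, and these two quantities balance when $m$ is of order $n/\sqrt{\log n}$.

\end{document}
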